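\documentclass[12pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,mathtools,esint,geometry}
\newtheoremstyle{lemma}{\topsep}{\topsep}{\itshape}{}{\bfseries}{.}{\newline}
 {\thmname{#1}\thmnumber{ #2}\thmnote{ (#3)}}
\theoremstyle{lemma}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\HM}{\mathcal{H}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Mx}{\mathsf{M}}
\newcommand{\jj}{\mathbf{j}}
\newcommand{\VV}{\mathbf{V}}
\newcommand{\mn}{\lfloor X\rfloor}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\step}[1]{\par\noindent\textbf{Step #1}\ }
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\osc}{osc}

\begin{document}
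\title{Regularity and singularities of critical curves of integral Menger curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study closed curves in $\R^n$ that are critical for integral Menger curvature $\M_p$, $p>3$, under fixed length. These include the minimisers in all tame knot classes. We show that their curvature belongs to $L^p$. Outside a closed set of Hausdorff dimension less than one they are of class $C^\ell$ for every integer $\ell<p$, and of class $C^\infty$ if $p$ is an even integer. These results are local, and as local results they cannot be improved to regularity at every point: for large $p$ we construct a curve that is locally minimising on an arc and has unbounded curvature inside this arc.
\end{abstract}
\centerline{\small Mathematics Subject Classification (2020): 49N60, 53A04, 28A75, 57K10}

\section{Introduction}

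In \cite{SSM10} P. Strzelecki, M. Szuma\'nska and H. von der Mosel proved that a simple closed rectifiable curve $\Gamma$ has a H\"older continuous tangent as soon as its \emph{integral Menger curvature}
\[
 \M_p(\Gamma):=\int_\Gamma\int_\Gamma\int_\Gamma\kappa^p(x,y,z)\dd\HM^1(x)\dd\HM^1(y)\dd\HM^1(z)
\]
is finite for some $p>3$. Here $\kappa(x,y,z)$ is the inverse circumradius of the three points. These energies were proposed by Gonzalez and Maddocks \cite{GM} in their work on ideal shapes of knots. What finite energy says about a set depends on the exponent. For $p=2$ it gives rectifiability \cite{Leg}. For $p\ge3$ Scholtes \cite{Sch} obtained weak approximate tangents at all points of positive lower and finite upper density. For $p>3$ an embedded $C^1$ curve in $\R^n$ has finite energy if and only if its arc length parametrisation lies in $W^{2-2/p,p}\subset C^{1,1-3/p}$, and $\M_p$ is continuously differentiable on the regular embedded curves of this class, see \cite{Bla} and \cite[Theorems 1 and 3]{BR}.

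For $p>3$ every tame knot class contains a minimiser of prescribed length \cite{SSM13}, and it is natural to ask how regular it is. In \cite[Section 1.1]{SSM13} three possibilities are named: the minimisers might be merely $C^{1,\alpha}$, they might be $C^{1,1}$ like ideal knots \cite{GMSM,CKS}, or they might be smooth like the critical points of the M\"obius energy \cite{BRS}. The difficulty is that the Euler--Lagrange operator, computed in \cite{Her,BR}, is both nonlocal and degenerate. Blatt and Reiter \cite{BR} proved smoothness of critical points for a family of modified, non-degenerate energies, and analyticity was added in \cite{SV}. This family does not contain $\M_p$. Recently Dohmen and Scholtes \cite{DS} showed that the absolute minimiser of $\M_p$ is the round circle. For knotted minimisers, to our knowledge, no regularity beyond the energy space has been established.

Throughout, $p>3$ and $\Gamma\subset\R^n$ is a closed embedded $C^1$ curve with $\M_p(\Gamma)<\infty$. We identify it with the domain of its arc length parametrisation $\gamma$. For $\lambda>0$ we call $\Gamma$ \emph{stationary} in a relatively open set $U\subset\Gamma$ if
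\[
 \frac{\mathrm d}{\mathrm dt}\Big|_{t=0}(\M_p+\lambda\HM^1)\big((\mathrm{id}+tY)(\Gamma)\big)=0
\]
for all $Y\in C_c^\infty(\R^n,\R^n)$ with $\Gamma\cap\operatorname{supp}Y\subset U$. A critical point of $\M_p$ under fixed length is stationary in $U=\Gamma$, because scaling shows that its Lagrange multiplier is $\lambda=(p-3)\M_p(\Gamma)/\HM^1(\Gamma)>0$.

\begin{theorem}[Main result]\label{main}
Let $p>3$, $\lambda>0$ and let $\Gamma$ be stationary in $U$.
\begin{itemize}
\item We have $\gamma\in W^{2,p}_{\mathrm{loc}}(U)$, and hence $\gamma\in C^{1,1-1/p}_{\mathrm{loc}}(U)$.
\item There is a relatively closed set $\Sigma\subset U$, whose compact subsets have Hausdorff dimension less than one, such that $\gamma\in C^{\ell,s}_{\mathrm{loc}}(U\setminus\Sigma)$ for all integers $\ell<p$ and all $s\in(0,1)$.
\item If $p$ is an even integer, then $\gamma\in C^\infty(U\setminus\Sigma)$.
\end{itemize}
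In particular this holds, with $U=\Gamma$ and $\dim_{\HM}\Sigma<1$, for every critical point under fixed length and for every minimiser in a knot class.
\end{theorem}

One might expect that a variational problem for curves has no need of a singular set. This is not so.

\begin{theorem}[Singular points occur]\label{example}
Let $p\ge20000$ and $\lambda>0$. There are $\beta\in(0,1/p)$, $\eps>0$ and a closed embedded curve $\Gamma\subset\R^2$ of finite energy with the following properties.
\begin{itemize}
\item Near the origin $\Gamma$ is the graph of a function $u$ with
\[
 u''(x)=\sgn(x)|x|^{-\beta}(1+o(1))\quad\text{as }x\to0.
\]
\item Replacing $u$ by $u+v$, where $v\in C_c^1(-\eps,\eps)$, $v\ne0$ and $|v'|\le\eps$, strictly increases $\M_p+\lambda\HM^1$. In particular $\Gamma$ is stationary near the origin.
\end{itemize}
\end{theorem}

So in the local form of the question from \cite{SSM13} none of the three possibilities describes the general situation. Stationary curves are always better than arbitrary curves of finite energy, but even locally minimising arcs need not be $C^{1,1}$. The number $20000$ comes from a crude estimate. We do not know whether singular points exist for small $p$, or on a curve that is stationary at all of its points.

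Let us explain the mechanisms and the origin of the tools. The tangent of a curve of finite energy lies in $W^{s,p}$ with $sp=p-2$. This is the borderline at which difference quotients for the fractional $p$-Laplacian stop producing a full derivative, compare \cite{BDLMS,DKLN}. We gain this derivative from a martingale inequality modelled on the Hardy--Stein identity, see \cite{BBL}. Next, the linearisation of the equation at a point turns out to be a \emph{local} operator of second order, by an identity of Melnikov and Verdera \cite{MV}. The length term has the same order and removes the degeneracy. This allows a blow-up argument in the manner of Evans \cite{Eva}. The dimension bound combines hole filling with Mingione's idea \cite{Min} of estimating singular sets through fractional differentiability. For Theorem \ref{example} we find a singular homogeneous solution of the limit equation and perturb it, as Caffarelli, Hardt and Simon \cite{CHS} did with minimal cones.

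The paper is organised as follows. Section \ref{notation} fixes the notation and derives the Euler--Lagrange equation. Section \ref{Lp} shows that the curvature lies in $L^p$, and Section \ref{cacc} contains the basic estimate for its oscillation. The proof of Theorem \ref{main} is completed in Sections \ref{partial} and \ref{higher}, and Theorem \ref{example} is proven in Section \ref{singular}. Some elementary estimates are collected in the appendix.

\section{The first variation and notation}\label{notation}

We write $I_r:=(-r,r)$, and $J^r:=J+[-r,r]$ for an interval $J$ and a length $r$. By $\Mx$ we denote the uncentred maximal operator. For $X=(x_1,x_2,x_3)\in\R^3$ let
\[
 d:=\max_{i,l}|x_i-x_l|,\qquad|X|:=\max_i|x_i|,\qquad\mn:=\min_i|x_i|.
\]
We set $\Delta_tv:=v(\cdot+t)-v$. Functions of $X$ are shifted in all three variables at once, and $D:=\partial_1+\partial_2+\partial_3$ is the corresponding derivative. For distinct points we define
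\[
 v[x,y]:=\frac{v(x)-v(y)}{x-y},\qquad
 K_v(X):=2v[x_1,x_2,x_3]=2\,\frac{v[x_1,x_2]-v[x_2,x_3]}{x_1-x_3}
\]
and $\jj v(X):=(v(x_1),v[x_1,x_2])$. The function $K_v$ is symmetric and $DK_v=K_{v'}$. Moreover $K_v(X)=\int v''M_X$, where $M_X\le2/d$ is the hat function of integral one with nodes $x_1,x_2,x_3$. Hence
\begin{equation}\label{Kbounds}
 |K_v|\le\frac4d\max_{i\neq l}|v[x_i,x_l]|,\quad
 |K_v|\le\frac2d\osc v',\quad
 |K_v|\le2\fint|v''|\le2\min_i\Mx v''(x_i),
\end{equation}
where oscillation and mean are taken over the convex hull of the nodes. The next lemma is proven in the appendix. Its first formula is the identity from \cite{MV}.

\begin{lemma}[Divided differences]\label{divided}
There is $c_0>0$ such that for $v',\vp'\in L^2(\R)$
\begin{equation}\label{MV}
 \int_{\R^3}K_v\cdot K_\vp\dd X=c_0\int_\R v'\cdot\vp'\dd x.
\end{equation}
If $0\le\eta\le1$, $|\eta'|^2+|\eta''|\le C\eps^{-2}$ and $\bar\eta(X):=\max_i\eta(x_i)$, then
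\begin{equation}\label{Leibniz}
 |K_{\eta^4v}-\bar\eta^4K_v|\le C\bar\eta^2\Big(\eps^{-1}\max_{i\ne l}|v[x_i,x_l]|+\eps^{-2}\max_i|v(x_i)|\Big).
\end{equation}
For $v\in C^1$ and every interval $J$ we have
\begin{equation}\label{Besov}
 \|\Delta_tv'\|_{L^p(J)}\le C|t|^{1-2/p}\|K_v\|_{L^p((J^{3|t|})^3)}.
\end{equation}
\end{lemma}

For vectors $\xi,k$ let $V(\xi):=|\xi|^{p/2-1}\xi$ and $W_k(\xi):=|\xi|^p-|k|^p-p|k|^{p-2}k\cdot(\xi-k)$. The function $W_k$ is convex, and we have the standard equivalences
\begin{equation}\label{VW}
 W_k(\xi)\approx|V(\xi)-V(k)|^2\approx(|\xi|+|k|)^{p-2}|\xi-k|^2\approx|k|^{p-2}|\xi-k|^2+|\xi-k|^p.
\end{equation}
For a probability measure $\mu$ convexity gives
\begin{equation}\label{gap}
 \int|g|^p\dd\mu-\Big|\int g\dd\mu\Big|^p=\min_k\int W_k(g)\dd\mu,
\end{equation}
and the minimum is attained at the mean of $g$.

Let $\sigma:=1-3/p$. A \emph{chart} is a system of Euclidean coordinates in which $\Gamma\cap([-3,3]\times\overline B_3)$ is the graph of a function $u:[-3,3]\to\R^{n-1}$ with
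\[
 u(0)=u'(0)=0,\qquad|u'|\le1/10,\qquad[u']_{C^\sigma}\le1.
\]
Dilations preserve stationarity and multiply $\lambda$ by a positive factor. After one dilation, every point of a given compact subset of $U$ is the origin of a chart whose graph lies in $U$. Constants may depend on $n$, $p$, $\lambda$ and the dilated curve, but not on this point. In a chart we write $K:=K_u$, $\omega(\xi):=\sqrt{1+|\xi|^2}$, $\omega_i:=\omega(u'(x_i))$ and
\[
 Z(X):=\big(X,(u(x_i))_i,(u'(x_i))_i,(u[x_i,x_l])_{i<l}\big).
\]
We fix an integer $\ell\ge3$, and require $\ell<p$ unless $p$ is an even integer. Then $|\cdot|^p\in C^\ell$.

\begin{lemma}[Euler--Lagrange equation]\label{EL}
Consider a chart and let $R\ge1/2$, $R+4\eps\le1$. If $\vp\in C_c^1(I_R)$ and $K_\vp\in L^p(I_3^3)$, the derivative of $\M_p+\lambda\HM^1$ along $u+t\vp$ at $t=0$ is
\begin{equation}\label{firstvar}
 \int(A\cdot K_\vp+B\cdot\jj\vp)\dd X+\int\tau\,\nabla\omega(u')\cdot\vp'\dd x,
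 \qquad\tau(x_1):=\iint b\dd x_2\dd x_3.
\end{equation}
It vanishes if $\Gamma$ is stationary in the graph of $u$. Here $A,B\in C^{\ell-1}$ and $b\in C^\ell$ are functions of $(Z,K)$ that vanish for $X\notin I_{R+4\eps}^3$ and have the following properties.
\begin{itemize}
\item $A$ is homogeneous of degree $p-1$ in $K$. Each of $B$ and $b$ is the sum of a function of $Z$ and a function that is homogeneous of degree $p$ in $K$. For $|K|\le1$ their derivatives are bounded by $C\eps^{-C}$.
\item The matrix $a:=\partial_KA$ is symmetric with $c\theta|K|^{p-2}\le a\le C\theta|K|^{p-2}$, where $0\le\theta(X)\le1$ and $\theta=1$ on $I_{R+3\eps}^3$.
\item $|\partial_ZA|+|\partial_KB|\le C\eps^{-C}|Z||K|^{p-1}$.
\item $b$ does not depend on the variable $u'(x_1)$, and $\tau\ge\lambda$ on $I_R$.
\end{itemize}
\end{lemma}
\begin{proof}
For three points on the graph we have
\[
 \kappa^p=F:=\bigg(\frac{|K|^2+|u[x_1,x_2]\wedge K|^2}{\prod_{i<l}(1+|u[x_i,x_l]|^2)}\bigg)^{p/2}.
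\]
In particular $K\in L^p(I_3^3)$. For $i=1,2$ choose cutoffs $\chi_i\in C_c^\infty(I_{R+2i\eps})$ that equal $1$ on $I_{R+(2i-1)\eps}$, and regard them as functions on $\Gamma$. Let $\theta:=\chi_2(x_1)\chi_2(x_2)\chi_2(x_3)$. We split $\kappa^p=\theta\kappa^p+(1-\theta)\kappa^p$, and in the second part we insert $1=\chi_1+(1-\chi_1)$ for each of the three points.

The term with three factors $\chi_1$ vanishes, and the one with none is not affected by the variation. In the terms with two factors $\chi_1$ the third point $z$ has distance at least $\eps$ from the other two, $y_1$ and $y_2$, and
\[
 \kappa(y_1,y_2,z)=\frac{2|(1,u[x_1,x_2])\wedge(z-y_1)|}{\omega(u[x_1,x_2])\,|z-y_1||z-y_2|}
\]
is the norm of a smooth function of $Z$. In the terms with one factor $\chi_1(x_1)$, and in the length, we may insert a cutoff in $x_1$ that equals $1$ on $I_R$ and is supported in $I_{R+\eps/2}$. Then the other two points stay away from $y_1$, and $\kappa$ is the norm of a smooth function of $y_1$.

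We integrate out the points that do not move, and integrate the missing variables $x_i$ against $\chi_1/\int\chi_1$. Up to a constant, the energy then equals $\int\mathcal L(Z,K)\dd X$ with
\begin{equation}\label{Lagr}
 \mathcal L=\theta F\omega_1\omega_2\omega_3+H_2\,\omega_1\omega_2+H_1\,\omega_1.
\end{equation}
Here $H_1,H_2\ge0$ are $C^\ell$ functions of $Z$ that do not involve the $u'(x_i)$, and $\iint H_1\dd x_2\dd x_3\ge\lambda$ on $I_R$. They depend only on the part of $\Gamma$ outside the graph over $I_R$.

Differentiating under the integral and relabelling variables gives \eqref{firstvar} with $A=\theta\omega_1\omega_2\omega_3\partial_KF$ and $b=3\theta F\omega_2\omega_3+2H_2\omega_2+H_1$. The third property holds because the $Z$-gradient of $\theta F\omega_1\omega_2\omega_3$ vanishes at $Z=0$. For stationary curves \eqref{firstvar} vanishes for smooth $\vp$ by definition, and for the other $\vp$ by mollification.
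\end{proof}

\section{Stationarity implies curvature in $L^p$}\label{Lp}

Difference quotients give access to the quantity
\[
 \Psi_h(J):=h^{-2}\fint_{-h}^h\int_{J\times J\times J}|\Delta_tV(K)|^2\dd X\dd t.
\]
We first show that it controls the curvature itself. The point is that the $L^p$ mass lost by averaging at one scale is bounded by the part of $\Psi_h$ that comes from triples of that size.

\begin{lemma}[An inequality of Hardy--Stein type]\label{HS}
Let $u\in C^1(\R)$ with $|u'|\le1$, and let $0<h\le\eps\le|J|$. There is a probability density $\varrho\le4/h$, supported in $[-h,h]$, with
\begin{equation}\label{HSa}
 \int_J|(\varrho*u)''|^p\le C\Psi_h(J^{14\eps})+C\eps^{-p}|J|.
\end{equation}
If $u\in W^{2,p}(I_{16r})$, then
\begin{equation}\label{HSb}
 \min_k\int_{I_r}W_k(u'')\le C\int_{I_{16r}^3}|K|^{p-2}|DK|^2\dd X.
\end{equation}
\end{lemma}
\begin{proof}
\step1 Let $r_j:=2^{-j}\eps$ for $0\le j\le N$, where $h/2<r_N\le h$. For $y,z\in(r_j/2,r_j]$ we have $K(x-y,x,x+z)=(\mu*u)''(x)$ with a probability density $\mu\le2/r_j$ supported in $[-r_j,r_j]$. The squares $(r_j/2,r_j]^2$ are disjoint. So we can choose one pair $(y,z)$ in each of them such that the resulting densities $\mu_j$ and functions $g_j:=(\mu_j*u)''$ satisfy
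\[
 \sum_{j=0}^Nr_j^2e_j\le4\Psi_h(J^{14\eps}),\qquad
 e_j:=h^{-2}\fint_{-h}^h\int_{J^{13\eps}}|\Delta_tV(g_j)|^2\dd x\dd t.
\]
Let $\mu_{-1}$ be the uniform distribution on $[-4\eps,4\eps]$. Set $\varrho:=\mu_N$, $g:=g_N$, $\nu:=\mu_{-1}*\dots*\mu_{N-1}$ and $G_j:=(\mu_j*\dots*\mu_N*u)''$. With empty convolutions read as the Dirac measure, we have the telescoping sum
\[
 \nu*|g|^p-|\nu*g|^p=\sum_{j=0}^N\mu_{-1}*\dots*\mu_{j-2}*q_j,\qquad
 q_j:=\mu_{j-1}*|G_j|^p-|\mu_{j-1}*G_j|^p\ge0.
\]
\step2 We use \eqref{gap} with $k=g_j(x)$, then Jensen's inequality and \eqref{VW}:
\[
 q_j(x)\le\big(\mu_{j-1}*\mu_{j+1}*\dots*\mu_N*W_k(g_j)\big)(x)
 \le C\fint_{-5r_j}^{5r_j}|\Delta_sV(g_j)(x)|^2\dd s.
\]
Let $m:=\lceil5r_j/h\rceil$, so that $mh\le7r_j$. We substitute $s=mt$ and write $\Delta_{mt}$ as a sum of $m$ translates of $\Delta_t$. This gives $\int_{J^{6\eps}}q_j\le Cr_j^2e_j$, and hence
\begin{equation}\label{HSc}
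 \int_J\big(\nu*|g|^p-|\nu*g|^p\big)\le C\Psi_h(J^{14\eps}).
\end{equation}
\step3 We have $\nu=1/(8\eps)$ on $[-2\eps,2\eps]$ and $|\nu*g|\le1/\eps$. Thus \eqref{HSc} implies \eqref{HSa}. For $J=I_r$ and $\eps=r$, \eqref{HSc} and \eqref{gap} give $\min_k\int_{I_r}W_k(g)\le C\Psi_h(I_{15r})$. Since $V(K)$ is $C^1$ along almost every line in direction $(1,1,1)$, we obtain \eqref{HSb} as $h\to0$.
\end{proof}

\begin{proposition}[The curvature lies in $L^p$]\label{W2p}
If $\Gamma$ is stationary in the graph of a chart, then
\[
 \int_{I_{1/4}}|u''|^p+\liminf_{t\to0}t^{-2}\int_{I_{1/2}^3}|\Delta_tV(K)|^2\dd X\le C.
\]
\end{proposition}
\begin{proof}
Let $1/2\le R<R'\le3/4$, $\eps:=(R'-R)/30$ and $h\le1$. We claim that
\begin{equation}\label{sublinear}
 1+\Psi_h(I_R)\le C\eps^{-C}\Psi^{1-\sigma/p},\qquad\text{where }\Psi:=1+\Psi_h(I_{R'}).
\end{equation}
As $K\in L^p$, we have $\Psi\le Ch^{-2}$. So we may assume $h\le\eps$.

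\step1 Let $|t|\le h$ and $w:=\Delta_tu$. Choose a cutoff $\eta\in C_c^\infty(I_{R+\eps})$ with $\eta=1$ on $I_R$ and set $\vp:=\eta^4w$. Lemma \ref{EL}, applied with radius $R+2\eps$ to the test function $\Delta_{-t}\vp$, yields
\[
 \int_Q\Delta_tA\cdot K_\vp+\Delta_tB\cdot\jj\vp+\Delta_t\big(b\,\nabla\omega(u'(x_1))\big)\cdot\vp'(x_1)\dd X=0,\qquad Q:=I_{R+7\eps}^3.
\]
Write $\mu:=|K|+|K(\cdot+t)|$ and $\zeta:=|\Delta_tZ|$, and note that $\Delta_tK=K_w$. Changing first $K$ and then $Z$, we find a symmetric matrix $\bar a\approx\theta\mu^{p-2}$ with $|\Delta_tA-\bar aK_w|\le C\eps^{-C}\mu^{p-1}\zeta$. Furthermore
\begin{align*}
 |\Delta_tB|+|\Delta_t(b\nabla\omega)|&\le C\eps^{-C}\big((1+\mu^p)\zeta+\mu^{p-1}|K_w|\big),\\
 |K_\vp-\bar\eta^4K_w|+|\jj\vp|+|\vp'(x_1)|&\le C\eps^{-2}\bar\eta^2\zeta,
\end{align*}
by \eqref{Leibniz}. Where $\bar\eta\ne0$ and $\theta\ne1$ we have $d\ge\eps$, and hence $|K_w|\le C\zeta/\eps$. Altogether
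\[
 \int_Q\bar\eta^4\mu^{p-2}|K_w|^2\le C\eps^{-C}\int_Q\Big(\bar\eta^2\mu^{p-2}(1+\mu)|K_w|\zeta+(1+\mu^p)\zeta^2\Big).
\]
Young's inequality and \eqref{VW} give
\begin{equation}\label{diffquot}
 \int_{I_R^3}|\Delta_tV(K)|^2\le C\eps^{-C}\int_Q(1+\mu^p)\zeta^2.
\end{equation}

\step2 Take $\varrho$ from Lemma \ref{HS} for $J=I_{R+10\eps}$, and let $g:=(\varrho*u)''\mathbf 1_J$ and $v:=u-\varrho*u$. Then $\int|g|^p\le C\eps^{-p}\Psi$. Since $-K_v$ is an average of the $\Delta_sK$ with $|s|\le h$, \eqref{VW} gives $\int_{I_{R+10\eps}^3}|K_v|^p\le Ch^2\Psi$. With \eqref{Besov} it follows that $\int_{I_{R+7\eps}}|w'|^p\le Ch^p\eps^{-p}\Psi$. Therefore
\[
 N:=1+\Mx g+\Mx g(\cdot+t)+h^{-1}\Mx(w'\mathbf 1_{I_{R+7\eps}})
 \quad\text{satisfies}\quad\int_{I_1}N^p\le C\eps^{-p}\Psi.
\]
On $Q$ we have $\zeta\le Ch^\sigma$ and $\zeta\le Ch\sum_iN(x_i)$. By \eqref{Kbounds} we also have
\[
 1+\mu\le|K_v|+|K_v(\cdot+t)|+C\min\{d^{\sigma-1},N(x_1),N(x_2),N(x_3)\}.
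\]
Consequently
\[
 \int_Q(1+\mu^p)\zeta^2\le Ch^{2+2\sigma}\Psi+Ch^2\int_Qd^{-(1-\sigma)(2+\sigma)}N(x_1)^{p-\sigma}\dd X
 \le Ch^2\eps^{-p}\Psi^{1-\sigma/p}.
\]
Here we used $(1-\sigma)(2+\sigma)<2$ and $h^2\le C/\Psi$. Inserting this in \eqref{diffquot} proves \eqref{sublinear}.

\step3 Let $R_j:=3/4-2^{-j-2}$ and $y_j:=\log(1+\Psi_h(I_{R_j}))$. Then $y_j\le C(j+1)+(1-\sigma/p)y_{j+1}$, and $(y_j)$ is bounded for fixed $h$. Iteration gives $\Psi_h(I_{1/2})\le C$ independently of $h$. The proposition follows from this and \eqref{HSa} as $h\to0$.
\end{proof}

\section{Excess and upper estimates of oscillation}\label{cacc}

In this section and the next we dilate by a further factor $8$ and use Lemma \ref{EL} with $R=1/2$, $\eps=1/8$. Writing $f:=u''$, we then have by Proposition \ref{W2p} and Fatou's Lemma
\begin{equation}\label{apriori}
 \int_{I_2}|f|^p+\int_{I_2^3}|K|^{p-2}|DK|^2+\liminf_{t\to0}t^{-2}\int_{I_2^3}|K|^{p-2}|\Delta_tK|^2\le C.
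\end{equation}

\begin{lemma}[The differentiated equation]\label{diffeq}
We have $\lambda\le\tau(0)\le C$. Let $r\le1/2$, and let either $\vp\in C_c^\infty(I_r)$ or $\vp=\eta^4(u'-kx)$ with a cutoff $\eta\in C_c^\infty(I_r)$ and $k\in\R^{n-1}$. Then
\[
 \Big|\int a\,DK\cdot K_\vp\dd X+\tau(0)\int f\cdot\vp'\dd x\Big|\le Cr^{1-1/p}\|\vp'\|_{L^2}.
\]
\end{lemma}
\begin{proof}
\step1 All variables range over $I_1$. Let $N:=1+\Mx(f\mathbf 1_{I_1})\in L^p(I_1)$ and $\bar N:=\sum_iN(x_i)$. By \eqref{Kbounds} and $u'(0)=0$,
\[
 1+|K|\le C\min\{d^{-1/p},\min_iN(x_i)\},\quad|DZ|+d|DK|\le C\bar N,\quad|Z|\le C|X|^{1-1/p}.
\]
It follows that
\begin{equation}\label{three}
 \iint|K|^p\dd x_2\dd x_3\le C,\quad\int|K|^{2p-2}\bar N^2\dd X\le C,\quad
 \iint\frac{\bar N\dd x_2\dd x_3}{d\,|x_1-x_2|^{1/2}}\le CN(x_1).
\end{equation}
For the last bound integrate first in a variable that does not occur in $N(x_i)$, and use that $|x|^{-1/2}\log|x|$ is locally in $L^{p/(p-1)}$.

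We have $\tau'=\iint Db\dd x_2\dd x_3$ and $|Db|\le C|K|^{p-1}|DK|+C\bar N/d$. So \eqref{three} and \eqref{apriori} show that $\|\tau\|_{H^1}\le C$. Using $|u'|\le Cr^{1-1/p}$ on $I_r$ and $\|f\|_{L^2(I_r)}\le Cr^{1/2-1/p}$, we obtain
\begin{equation}\label{tauterm}
 \|(\tau\nabla\omega(u'))'-\tau(0)f\|_{L^2(I_r)}\le Cr^{1-1/p}.
\end{equation}

\step2 For smooth $\vp$ we test \eqref{firstvar} with $\vp'$ and integrate by parts:
\[
 \int\big(a\,DK\cdot K_\vp+\partial_ZA\,DZ\cdot K_\vp+DB\cdot\jj\vp\big)\dd X+\int(\tau\nabla\omega(u'))'\cdot\vp'\dd x=0.
\]
Only triples with $|X|\le r+d$ contribute, and for these $|Z||K|^{p-1}\le Cr^{1-1/p}|K|^{p-1}+C$. By Lemma \ref{EL} the second and third integrand are therefore bounded by
\[
 Cr^{1-1/p}|K|^{p-1}\big(\bar N|K_\vp|+|DK||\jj\vp|\big)+C\frac{\bar N}d\Big(|\vp(x_1)|+\sum_{i<l}|\vp[x_i,x_l]|\Big).
\]
The first part has integral at most $Cr^{1-1/p}\|\vp'\|_{L^2}$ by the Cauchy--Schwarz inequality, \eqref{MV}, \eqref{apriori}, \eqref{three} and $|\jj\vp|\le C\Mx\vp'(x_1)$. For the second part note that $|\jj\vp|\le C\|\vp'\|_{L^2}|x_1-x_2|^{-1/2}$, and that $\jj\vp=0$ unless $x_1$ or $x_2$ lies in $I_r$. By symmetry and \eqref{three} its integral is at most $C\|\vp'\|_{L^2}\int_{I_r}N\le Cr^{1-1/p}\|\vp'\|_{L^2}$. With \eqref{tauterm} this proves the claim for smooth $\vp$.

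\step3 As $a\,DK\in L^{p/(p-1)}$, mollification extends the estimate to $\vp_t:=\eta^4(\Delta_tu/t-kx)$. By \eqref{apriori} and \eqref{Leibniz}, $|K|^{p/2-1}K_{\vp_t}$ is bounded in $L^2(I_1^3)$ along a sequence $t\to0$. It converges pointwise, hence weakly, and we can pass to the limit.
\end{proof}

We now introduce the quantities that measure oscillation. Let
\[
 \Phi(\xi):=|\xi|^2+|\xi|^p,\qquad\VV(\xi):=(\xi,V(\xi)),\qquad\psi_k(t):=(1+|k|)^{p-2}t^2+t^p,
\]
so that $\psi_k(|\xi-k|)\approx|\VV(\xi)-\VV(k)|^2$. With $f_r:=\fint_{I_r}f$, the \emph{excess} is
\begin{equation}\label{excess}
 E(r):=\fint_{I_r}\Phi(f)-\Phi(f_r)\approx\fint_{I_r}\psi_{f_r}(|f-f_r|)\approx\min_{c}\fint_{I_r}|\VV(f)-c|^2,
\end{equation}
see \eqref{VW} and \eqref{gap}. Given $k\in\R^{n-1}$, define $w$ on $\R$ by $w(0)=0$ and $w'=(f-k)\mathbf 1_{I_1}$. We set $g:=\psi_k(|w'|)$ and
\[
 T(r,k):=\sup_{\rho\ge r}\Big(\frac r\rho\Big)^{1/2}\fint_{I_\rho}g,\qquad
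 \Lambda(r,k):=\frac1r\sup_{I_r}|w|,\qquad Y(X):=\sum_{i<l}\fint_{[x_i,x_l]}|w'|.
\]
On $I_1^3$ we have $DK=K_w$ and $|K-k|\le2Y$. Jensen's inequality gives $\psi_k(\Lambda)\le CT$ and $\psi_k(Y)\le C\sum_{i<l}\fint_{[x_i,x_l]}g$. By Fubini's Theorem,
\begin{equation}\label{Fubini}
 \iint_{I_\rho^2\cap\{|x-y|<s\}}\Big(\fint_{[x,y]}g\Big)\dd x\dd y\le2s\int_{I_\rho}g.
\end{equation}

\begin{lemma}[Estimate of annuli]\label{tail}
Let $\vp\in C_c(I_{r/2})$, $j\ge1$, $S_j:=I_{2^jr}^3\setminus I_{2^{j-1}r}^3$ and $\delta>0$. Then
\[
 \int_{S_j}(1+|a|)|K_w||K_\vp|\dd X\le rj2^{-j/2}\big(\delta T(r,k)+C_\delta\Xi\big),
\]
where $\Xi:=\psi_k(\|\vp\|_\infty/r)+\fint_{I_r^2}\psi_k(|\vp[x,y]|)\dd x\dd y$.
\end{lemma}
\begin{proof}
Let $\rho:=2^jr$. Where $K_\vp\neq0$ on $S_j$ we have $d\ge\rho/4$. By \eqref{Kbounds} and symmetry the integral is at most
\[
 C\rho^{-2}\int_{I_{r/2}\times I_\rho\times I_\rho}(1+|k|+Y)^{p-2}\,Y\,|\vp[x_1,x_2]|\dd X.
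\]
Write $|\vp[x_1,x_2]|=sr/(r+|x_2|)$. Then $s\le2|\vp[x_1,x_2]|$ for $|x_2|<r$, and $s\le4\|\vp\|_\infty/r$ otherwise. We use
\[
 \frac r{r+|x_2|}\le2\sum_{l=0}^j2^{-l}\mathbf 1_{I_{2^lr}}(x_2),\qquad
 (1+|k|+Y)^{p-2}Ys\le\delta\psi_k(Y)+C_\delta\psi_k(s).
\]
For $r\le\rho_1\le\rho_2\le\rho$ the mean of $\fint_{[x,y]}g$ over $I_{\rho_1}\times I_{\rho_2}$ is at most $C2^{j/2}T$. This follows from \eqref{Fubini} for $|y|\le2\rho_1$, and from $\fint_{[x,y]}g\le4\fint_{I_{|y|}}g$ otherwise. Thus the mean of $\psi_k(Y)$ over $I_r\times I_{2^lr}\times I_\rho$ is at most $C2^{j/2}T$, and each $l$ contributes at most $Cr2^{-j}(\delta2^{j/2}T+C_\delta\Xi)$. Sum over $l$ and rename $\delta$.
\end{proof}

\begin{proposition}[A Caccioppoli inequality]\label{Cacc}
For $r\le1/2$, $k\in\R^{n-1}$ and $\delta>0$ we have, with constants independent of $k$,
\[
 E(r/64)+\frac1r\int_{I_{r/4}^3}|K|^{p-2}|DK|^2\le\delta T(r,k)+C_\delta\psi_k(\Lambda(r,k))+Cr^{1-2/p}.
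\]
\end{proposition}
\begin{proof}
\step1 On $I_r^3$ let $Y_0:=\Lambda+|K-k|+\sum_{i<l}|w[x_i,x_l]|\le\Lambda+3Y$, and let $\delta'\in(0,1)$. If all mutual distances of the $x_i$ are at least $\delta'r$, then $Y_0\le C\Lambda/\delta'$ by \eqref{Kbounds}. By \eqref{Fubini}, the integral of $\psi_k(Y)$ over the remaining triples is at most $C\delta'r^2\int_{I_r}g$. Hence
\begin{equation}\label{Y0}
 \fint_{I_r^3}\psi_k(Y_0)\le C\delta'T+C_{\delta'}\psi_k(\Lambda).
\end{equation}
\step2 We apply Lemma \ref{diffeq} to $\vp=\eta^4w$, where $\eta\in C_c^\infty(I_{r/2})$ equals $1$ on $I_{r/4}$. By Young's inequality
\[
 \tau(0)\int f\cdot\vp'-Cr^{1-1/p}\|\vp'\|_{L^2}\ge\frac\lambda2\int\eta^4|w'|^2-Cr\Lambda^2-Cr^{2-2/p}.
\]
On $I_r^3$, \eqref{Leibniz} gives $aK_w\cdot K_\vp\ge c\bar\eta^4|K|^{p-2}|K_w|^2-Cr^{-2}\psi_k(Y_0)$. Outside $I_r^3$ we use Lemma \ref{tail}, in which $\Xi\le C\fint_{I_r^3}\psi_k(Y_0)$. This yields
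\[
 \fint_{I_{r/4}}|f-k|^2+\frac1r\int_{I_{r/4}^3}|K|^{p-2}|DK|^2\le C\delta T+C_\delta\fint_{I_r^3}\psi_k(Y_0)+Cr^{1-2/p}.
\]
By \eqref{HSb} the left-hand side controls $E(r/64)$. It remains to use \eqref{Y0} with $\delta'$ small in terms of $\delta$, and to rename $\delta$.
\end{proof}

\section{The curvature is H\"older continuous outside a small set}\label{partial}

\begin{lemma}[Small excess decays]\label{decay}
For every $M$ there is $\eps_0>0$ with the following property. If $|k|\le M$ and $\eps^2:=T(r,k)+r^{1/4}\le\eps_0^2$, then $E(\rho)\le C_M(\rho/r)^{1/5}$ for all $\rho\le r$.
\end{lemma}
\begin{proof}
\step1 We show that $E(r/64)=o(\eps^2)$ as $\eps\to0$, uniformly in the chart and in $|k|\le M+1$. Consider a sequence of charts, radii and vectors with $\eps\to0$, and hence $r\to0$. The functions $\tilde w(x):=w(rx)/(\eps r)$ are bounded in $H^1(I_1)$. Along a subsequence they converge weakly and uniformly to some $w_\infty$, while $k\to k_\infty$ and $\tau(0)\to\tau_\infty\ge\lambda$. Let $a_\infty\ge0$ be the Hessian of $|\cdot|^p$ at $k_\infty$. For $\vp_0\in C_c^\infty(I_1)$ and $\vp:=\eps r\vp_0(\cdot/r)$, Lemma \ref{diffeq} and \eqref{MV} give
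\[
 \Big|\int(c_0a_\infty+\tau(0))\tilde w'\cdot\vp_0'\Big|
 \le\frac1{\eps^2r}\int|a-a_\infty||K_w||K_\vp|\dd X+C\frac{r^{1/2-1/p}}\eps.
\]
The last term tends to zero, as $\eps\ge r^{1/8}$. Let $Q:=I_{2^Lr}^3$. By Lemma \ref{tail} at radius $2r$, the complement of $Q$ contributes at most $C\sum_{j\ge L}j2^{-j/2}$.

We have $|K_\vp|\le C\eps/r$, and $\int_Q(1+|K|^{p-2})|K_w|^2\le C_L\eps^2r$ by Proposition \ref{Cacc} and \eqref{MV}. So $Q$ contributes at most
\[
 C_L\Big(\fint_Q\frac{|a-a_\infty|^2}{1+|K|^{p-2}}\Big)^{1/2}.
\]
This tends to zero by Vitali's Theorem, because $Z\to0$ uniformly on $Q$, $\fint_Q|K-k|^p\le C_L\eps^2$, and the integrand is at most $C(1+|K|^{p-2})$. Now let $L\to\infty$. Since $c_0a_\infty+\tau_\infty$ is invertible, we find $w_\infty(x)=cx$ for some vector $c$.

For $\tilde k:=k+\eps c$ this means $\Lambda(r,\tilde k)=o(\eps)$, while $T(r,\tilde k)\le C\eps^2$. As $\delta$ is arbitrary in Proposition \ref{Cacc}, the claim follows.

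\step2 Let $k':=f_{r/64}$, so that $|k'-k|\le8\eps$, and let $\vartheta<1/64$. Treating the radii below and above $r/64$ separately, we get
\[
 T(\vartheta r,k')+(\vartheta r)^{1/4}\le C\vartheta^{-1}E(r/64)+(C_M\vartheta^{1/2}+\vartheta^{1/4})\eps^2.
\]
If first $\vartheta$ and then $\eps_0$ is chosen small, this is at most $\vartheta^{1/5}\eps^2$. We iterate. The vectors move by at most $8\eps\sum_j\vartheta^{j/10}\le1$ in total, so Step 1 stays applicable. Since $E(\rho)\le CT(\rho,k)$ for every $k$, the lemma follows.
\end{proof}

To compare different charts we return to arc length. Let $\bar k(s,\rho)$ be the mean of $\gamma''$ over $(s-\rho,s+\rho)$, and let
\[
 e(s,\rho):=\fint_{s-\rho}^{s+\rho}\Phi(\gamma'')-\Phi(\bar k(s,\rho)).
\]
In the chart at $\gamma(s)$, oriented so that $\gamma'(s)=e_1$, the point $(x,u(x))$ has the parameter $\hat s(x)=s+\int_0^x\omega(u')$. From $[u']_{C^{1-1/p}}\le C$ and $u'(0)=0$ we obtain, for $|x|\le1$,
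\begin{equation}\label{convert}
 \begin{split}
 |\gamma''(\hat s(x))-(0,f(x))|&\le C|x|^{1-1/p}|f(x)|,\\
 |\gamma'(s+x)-\gamma'(s)-(0,u'(x))|&\le C|x|^{2-2/p}.
 \end{split}
\end{equation}
The first line gives $\fint_{I_\rho}|\VV(\gamma''\circ\hat s)-\VV((0,f))|^2\le C\rho^{1-2/p}$. As $1\le\hat s'\le2$, it follows from \eqref{excess} that for $\rho\le1$
\begin{equation}\label{Ee}
 e(s,\rho)\le CE(\rho)+C\rho^{1-2/p},\qquad E(\rho)\le Ce(s,2\rho)+C\rho^{1-2/p}.
\end{equation}
We define $\Sigma$ as the set of all $s\in U$ for which there is no $\mathbf k\in\R^n$ with $\fint_{s-\rho}^{s+\rho}|\gamma''-\mathbf k|^p\to0$ as $\rho\to0$.

\begin{proposition}[Lebesgue points are regular]\label{regular}
The set $\Sigma$ is relatively closed in $U$, and $\gamma\in C^{2,1/10}_{\mathrm{loc}}(U\setminus\Sigma)$.
\end{proposition}
\begin{proof}
Let $s_0\in U\setminus\Sigma$ with corresponding vector $\mathbf k$, and let $|s-s_0|<r$. In the chart at $\gamma(s)$ let $k$ consist of the last $n-1$ coordinates of $\mathbf k$. For $r\le\rho\le1$ we have $\hat s(I_\rho)\subset(s_0-3\rho,s_0+3\rho)$. So by \eqref{convert} there is a bounded function $\mu$ with $\mu(0+)=0$, independent of $r$ and $s$, such that $\fint_{I_\rho}g\le\mu(\rho)$ for all $\rho\ge r$. Hence $T(r,k)\to0$ as $r\to0$, uniformly in $s$. For one small $r$, Lemma \ref{decay} and \eqref{Ee} give $e(s,\rho)\le C_r\rho^{1/5}$ whenever $|s-s_0|<r$ and $\rho\le r$. By Campanato's Theorem $\gamma''\in C^{1/10}$ near $s_0$.
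\end{proof}

\begin{proposition}[Dimension of the singular set]\label{dimension}
Compact subsets of $\Sigma$ have Hausdorff dimension less than one.
\end{proposition}
\begin{proof}
\step1 Let $r=2^{-j}$, $j\ge1$. We estimate the right-hand side of Proposition \ref{Cacc} for $k=f_r$ in the chart at $\gamma(s)$. By \eqref{excess} and the triangle inequality, $\fint_{I_{2^ir}}g\le C(i+1)\sum_{l=0}^iE(2^lr)$ for $i\le j$. With \eqref{Ee} this gives
\[
 T(r,f_r)\le C\sum_{l=-1}^j2^{(l-j)/4}e(s,2^{-l})+Cr^{1/4}.
\]
Let $\bar k:=\bar k(s,r)$ and $\bar\Lambda:=r^{-1}\sup_{|t|\le r}|\int_s^{s+t}(\gamma''-\bar k)|$. The second line of \eqref{convert} shows that $|\bar k-(0,f_r)|+|\bar\Lambda-\Lambda|\le Cr^{1-2/p}$. Since $|f_r|\le Cr^{-1/p}$, we get
\[
 \psi_{f_r}(\Lambda)\le C\psi_{\bar k}(\bar\Lambda)+Cr^{1-2/p}.
\]
Divide $(s-r,s+r)$ into $N=2^m$ equal intervals $J_i$ with midpoints $s+t_i$, and let $k_i$ be the mean of $\gamma''$ on $J_i$. Then
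\[
 \bar\Lambda\le\max_i|k_i-\bar k|+\frac2N\max_i\fint_{J_i}|\gamma''-\bar k|.
\]
By Jensen's inequality, $\psi_{\bar k}$ of the last term is at most $Ce(s,r)/N$. For the first term we note that
\[
 \frac cN\max_i\psi_{\bar k}(|k_i-\bar k|)\le\frac1N\sum_i\Phi(k_i)-\Phi(\bar k)=e(s,r)-\frac1N\sum_ie(s+t_i,r/N).
\]

\step2 Let $\chi\ge0$ be a Lipschitz function with compact support in $U$ that equals $1$ near the given compact set. We may assume that our charts exist at all points of its support. Set $S_j:=\int\chi(s)e(s,2^{-j})\dd s\le C$. Given $\delta$, we choose $m=m(\delta)$ large, insert Step 1 in Proposition \ref{Cacc}, use \eqref{Ee} and integrate against $\chi$. The shifts by $t_i$ cause an error of at most $C_\delta2^{-j}$. Thus
\[
 S_{j+6}\le C\delta\sum_{l=-1}^j2^{(l-j)/4}S_l+C_\delta(S_j-S_{j+m})+C_\delta2^{-j/4}.
\]
For $0<\eps\le1/8$ the sums $P_J:=\sum_{j=1}^J2^{\eps j}S_j$ therefore satisfy
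\[
 2^{-6\eps}P_J\le C\delta P_J+C_\delta(1-2^{-m\eps})P_J+C_\delta.
\]
Choosing first $\delta$ and then $\eps$ small, we conclude that $\sum_j2^{\eps j}S_j<\infty$.

\step3 Consider the dyadic intervals of length $2^{-j}$ in $\{\chi=1\}$ that contain a point with $e(s,2^{-j})>2^{-\eps j/2}$, and let $n_j$ be their number. On such an interval $e(\cdot,2^{1-j})\ge2^{-\eps j/2}/2$, by \eqref{gap}. Hence
\[
 \sum_jn_j2^{-j(1-\eps/2)}\le2\sum_j2^{\eps j}S_{j-1}<\infty.
\]
So at $\HM^{1-\eps/2}$ almost every point $s$ of the compact set we have $e(s,2^{-j})\le2^{-\eps j/2}$ for all large $j$. At such a point the means $\bar k(s,2^{-j})$ converge, and $s\notin\Sigma$.
\end{proof}

\section{H\"older continuous curvature implies smoothness}\label{higher}

A \emph{bump} at $(x_0,h)$ is a function $\vp\in C_c^\infty(x_0-h,x_0+h)$ with $|\vp^{(i)}|\le h^{-i}$ for $i\le2$. For such $\vp$, \eqref{Kbounds} gives
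\begin{equation}\label{Pi}
 |K_\vp|\le C\Pi,\qquad\Pi(X):=\sum_i\mathbf 1_{\{|x_i-x_0|<h\}}\prod_{l\ne i}\frac1{h+|x_l-x_0|}.
\end{equation}
If $h\le1$, we also have $|\jj\vp|\le C(h+d)\Pi$ on bounded sets. Integrals of $\Pi$ are estimated in Lemma \ref{Piint}, and Lemma \ref{Holder} detects H\"older continuity by means of bumps. For $1<\alpha<2$ we write $C^\alpha$ for $C^{1,\alpha-1}$. We keep $R=1/2$ and $\eps=1/8$ in Lemma \ref{EL}.

\begin{lemma}[The function $\tau$ is almost as smooth as the curve]\label{tension}
If $u\in C^{m+2,s}([-3,3])$ with $0<s<1$ and $0\le m\le\ell-3$, then $\tau\in C^{m+2,s'}$ for all $s'<s$.
\end{lemma}
\begin{proof}
Let $w:=u^{(m+1)}$. We have $\tau^{(m+1)}=\iint D^{m+1}b\dd x_2\dd x_3$ and $D^{m+1}b=\partial_Kb\cdot K_w+b^*$. Here $\partial_Kb$ and $b^*$ are $C^2$ functions of $X$ and of the following quantities $q$:
\[
 u^{(j)}(x_i),\ u^{(j)}[x_i,x_l]\ \ (j\le m+1),\qquad K_{u^{(j)}}\ \ (j\le m),\qquad w'(x_2),\ w'(x_3).
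\]
The quantity $w'(x_1)$ does not occur, because $b$ does not depend on $u'(x_1)$. Let $\mu:=\min\{|x_1-x_2|,|x_1-x_3|\}$ and $0<\alpha<s$. Applying $\partial_1$ to a divided difference repeats the node $x_1$. So the recursion for divided differences and \eqref{Kbounds} give
\[
 |q|+\mu^{1-\alpha}|\partial_1q|+d^{1-\alpha}|K_w|+\mu^{1-\alpha}d\,|\partial_1K_w|\le C\|u\|_{C^{m+2,\alpha}}.
\]
This estimate is linear in $u$. We may thus apply it to $\Delta_tu$, whose norm is at most $C|t|^{s-\alpha}$. By the chain rule
\[
 |\partial_1D^{m+1}b|+|t|^{\alpha-s}|\Delta_t\partial_1D^{m+1}b|\le C\mu^{\alpha-1}d^{-1}.
\]
The right-hand side is locally integrable in $(x_2,x_3)$, uniformly in $x_1$. Hence $\tau^{(m+2)}\in C^{s-\alpha}$.
\end{proof}

\begin{proposition}[The H\"older exponent doubles]\label{double}
Assume in addition that $\Gamma$ is stationary in the graph of $u$ and that $s\neq1/2$. Then $u^{(m+2)}\in C^{2s}$ near $0$.
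\end{proposition}
\begin{proof}
Let $w\in C^{1,s}_c(\R)$ agree with $u^{(m+1)}$ on $I_2$. We test \eqref{firstvar} with $\vp^{(m+1)}$ and integrate by parts $m+1$ times:
\[
 \int(aK_w+A^*)\cdot K_\vp+(\partial_KB\,K_w+B^*)\cdot\jj\vp\dd X+\int(\tilde\tau w'+\tau^*)\cdot\vp'\dd x=0.
\]
Here $a$, $A^*$, $\partial_KB$ and $B^*$ are compactly supported $C^s$ functions of $X$. By Lemma \ref{tension}, both $\tilde\tau:=\tau\nabla^2\omega(u')$ and $\tau^*$ lie in $C^{1,s'}$ for all $s'<s$.

Let $\vp$ be a bump at $(x_0,h)$ near $0$ and let $|t|\le h$. We insert $\Delta_{-t}\vp$ and set $a_0:=a(x_0,x_0,x_0)$. By \eqref{Kbounds} we have $|K_w|\le Cd^{s-1}$ and $|\Delta_tK_w|\le C\min\{h,d\}^s/d$. Where $\Pi\ne0$, also $|a-a_0|\le C(h+d)^s$. There we obtain
\[
 \big|\Delta_t\big((a-a_0)K_w+A^*\big)\big|+(h+d)\big|\Delta_t(\partial_KB\,K_w+B^*)\big|\le Ch^sd^{s-1}.
\]
By Lemma \ref{Piint} these terms contribute at most $Ch^{2s}$.

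Within distance $2h$ of $x_0$, the function $(\tilde\tau-\tilde\tau(x_0))w'+\tau^*$ differs from an affine function by $O(h^{1+s'})$. For $s'\ge2s-1$ it therefore contributes at most $Ch^{2s}$ as well. By \eqref{MV} we are left with
\[
 \Big|\int\big(c_0a_0+\tilde\tau(x_0)\big)\Delta_tw'\cdot\vp'\Big|\le Ch^{2s}.
\]
The constant matrix is uniformly positive definite, so Lemma \ref{Holder} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The first item is Proposition \ref{W2p}. By Propositions \ref{regular} and \ref{dimension} the set $\Sigma$ has the stated size, and $\gamma$ is locally $C^{2,1/10}$ on $U\setminus\Sigma$. There we apply Proposition \ref{double} repeatedly, dilating each time. For $m\le\ell-3$, finitely many steps lead from $C^{m+2,s}$ for some $s$ to $C^{m+3}$. One more step, with $s$ close to $1$, gives $C^{m+3,s}$ for all $s<1$. Induction on $m$ finishes the proof.
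\end{proof}

\section{Partial regularity is optimal for large $p$}\label{singular}

In this section $n=2$, $p\ge20000$ and $\phi(\xi):=p|\xi|^{p-2}\xi$. For $0\le\beta\le1/p$ let $f_\beta(x):=\sgn(x)|x|^{-\beta}$ and $\nu:=\beta(p-1)$. By $\X_\mu$ we denote the space of functions $g$ on $\R\setminus\{0\}$ for which
\begin{equation}\label{logcoord}
 t\mapsto e^{\mu t}\big(g(e^t),g(-e^t)\big)
\end{equation}
has finite $C^{1/2}(\R)$ norm. We write $K^g(X):=\int gM_X$. If $|g|\le C|x|^{-\mu}$ with $0\le\mu<1$, then \eqref{Kbounds} gives
\begin{equation}\label{Kg}
 |K^g|\le C|X|^{-\mu},\qquad|DK^g|\le C\mn^{-\mu}d^{-1}.
\end{equation}
For $g\in\X_\mu$ we can use the oscillation bound in \eqref{Kbounds} when $d<|X|/2$, and get
\begin{equation}\label{Kg2}
 |DK^g|\le C\|g\|_{\X_\mu}\mn^{-\mu}(d|X|)^{-1/2}.
\end{equation}
If $|G|\le C|X|^{-\mu}$ with $0<\mu<1$, then by \eqref{Pi} we can define a distribution $\T G$ on $\R$ by
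\[
 \langle\T G,\vp\rangle:=-\int GK_\vp\dd X.
\]
Integration by parts gives $\langle\T G,\vp'\rangle=\int DG\,K_\vp\dd X$ for the functions $G$ below. From \eqref{MV}, after cutting off a second primitive of $g$ at infinity, we obtain $\T K^g=c_0g$. If $G$ is homogeneous of degree $-z$ with $0<\operatorname{Re}z<1$, then so is $\T G$, which is therefore a linear combination of $x_+^{-z}$ and $x_-^{-z}$.

For $\beta>0$ we say that $G$ has \emph{order} $\mu$ if
\[
 |G|\le C|X|^{-\mu},\qquad|DG|\le C|X|^{\beta-\mu}\mn^{-\beta}(d|X|)^{-1/2}.
\]

\begin{lemma}[Mapping property of $\T$]\label{order}
If $G$ has order $\mu\in[\beta,1)$, then $\|\T G\|_{\X_\mu}\le C$.
\end{lemma}
\begin{proof}
Let $\vp$ be a bump at $(x_0,h)$. If $|x_0|\le Ch$, then $|\langle\T G,\vp\rangle|\le Ch^{1-\mu}$ by scaling. If $h\le|x_0|/2$, then Lemma \ref{Piint} gives $|\langle\T G,\vp'\rangle|\le C|x_0|^{-\mu}(h/|x_0|)^{1/2}$. Rescaling Lemma \ref{Holder} proves the bound on $\R\setminus\{0\}$. The first estimate with $x_0=0$ and $h\to0$ shows that $\T G$ has no part supported at the origin.
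\end{proof}

\begin{proposition}[A singular homogeneous solution]\label{cone}
There is $\beta\in(0,1/p)$ with $\T\phi(K^{f_\beta})=0$.
\end{proposition}
\begin{proof}
\step1 Write $K:=K^{f_\beta}$. By homogeneity and oddness, $\T\phi(K)=c(\beta)\sgn(x)|x|^{-\nu}$ for $0<\beta\le1/p$. Thus
\begin{equation}\label{cbeta}
 c(\beta)\int\sgn(x)|x|^{-\nu}\vp'\dd x=\int\phi'(K)\,DK\,K_\vp\dd X\quad\text{for all }\vp\in C_c^\infty(\R).
\end{equation}
By \eqref{Kg} the integrand has the integrable majorant $C(1+|X|^{-1})(1+\mn^{-1/p})d^{-1}\Pi$. So $c$ extends continuously to $[0,1/p]$, and it suffices to show that $c(0)<0<c(1/p)$.

\step2 Let $\beta=1/p$ and $w:=|x|^{1-\beta}/(1-\beta)$, so that $DK=K_w$. Choose $\chi\in C_c^\infty(\R\setminus\{0\})$ with $\chi\ge0$ and $\sum_{j\in\mathbb Z}\chi(2^jx)=1$ for $x\ne0$, and take $\vp=\chi w$. The left-hand side of \eqref{cbeta} equals $c(\beta)\int\chi(x)|x|^{-1}\dd x$. On the right-hand side we rescale each shell $2^j\le|X|<2^{j+1}$. Because $\beta p=1$, the powers of $2^j$ cancel and we obtain
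\[
 \sum_j\int_{1\le|X|<2}\phi'(K)K_wK_{\chi(2^j\cdot)w}\dd X=\int_{1\le|X|<2}\phi'(K)K_w^2\dd X>0.
\]
The interchange is allowed, since the integral in \eqref{cbeta} converges absolutely. Hence $c(1/p)>0$.

\step3 Let $\beta=0$ and let $\vp$ be even with $\vp(0)=1$. The left-hand side of \eqref{cbeta} is $-2c(0)$. Now $DK=2M_X(0)$ vanishes unless the $x_i$ have different signs. By symmetry the right-hand side is six times the integral over the triples $X=\rho(-1,y,z)$ with $\rho,y,z>0$. Put $\xi:=1/(1+y)$, $\zeta:=1/(1+z)$ and $s:=\xi\zeta$. Then
\[
 K=1-2s,\qquad DK=4s/\rho,\qquad\mathrm dX=\rho^2s^{-2}\dd\rho\dd\xi\dd\zeta.
\]
Frullani's formula $\int_0^\infty(\vp(\rho x)-\vp(\rho))\dd\rho/\rho=-\log|x|$ gives
\[
 \int_0^\infty\rho K_\vp(\rho(-1,y,z))\dd\rho=-K_{\log|\cdot|}(-1,y,z)=-2s\,q[\xi,\zeta],\qquad q(\xi):=\xi\log\frac\xi{1-\xi}.
\]
Therefore
\[
 c(0)=24\int_0^1\!\!\int_0^1\phi'(1-2\xi\zeta)\,q[\xi,\zeta]\dd\xi\dd\zeta
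 =24p\int_0^1(p-1)|1-2s|^{p-2}Q(s)\dd s,
\]
where $Q(s):=2\int_{\sqrt s}^1q[\xi,s/\xi]\dd\xi/\xi$. For $\zeta<\xi$ the convexity of $\xi\log\xi$ and the inequality between the geometric and the logarithmic mean give
\[
 q[\xi,\zeta]\le1+\log\xi-\log(1-\xi)+\frac\zeta{\sqrt{(1-\xi)(1-\zeta)}}.
\]
With $L:=\log(1/s)$ and $\zeta=s/\xi\le\sqrt s$, integration yields
\[
 Q(s)\le L-\frac{L^2}4+\frac{\pi^2}3+4\le9-\frac{(L-2)^2}4.
\]
The probability density $(p-1)|1-2s|^{p-2}$ gives mass $1/2$ to $(0,1/2)$, and the conditional mean of $s$ on this interval is $1/(2p)$. By Jensen's inequality the conditional mean of $L$ is at least $\log(2p)$, so
\[
 c(0)\le24p\Big(9-\frac{(\log(2p)-2)^2}8\Big)<0.\qedhere
\]
\end{proof}

From now on we fix this $\beta$, write $K_0:=K^{f_\beta}$ and consider the linearised operator $Lg:=\T(\phi'(K_0)K^g)$. We say that $g_i\to g$ \emph{boundedly} in $\X_\mu$ if the norms are bounded and the convergence is locally uniform on $\R\setminus\{0\}$.

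\begin{lemma}[The linearised operator has a right inverse]\label{inverse}
For some $\delta\in(0,\beta/2)$ the operator $L:\X_{\beta-\delta}\to\X_{\nu-\delta}$ has a bounded linear right inverse $S$ that preserves bounded convergence.
\end{lemma}
\begin{proof}
\step1 Let $0<\mu<\beta$. By \eqref{Kg}, \eqref{Kg2} and Lemma \ref{order}, $L:\X_\mu\to\X_{\mu+\nu-\beta}$ is bounded. By dominated convergence and the Arzel\`a--Ascoli Theorem it preserves bounded convergence. By homogeneity it maps the span of $x_\pm^{-z}$ to that of $x_\pm^{-z-\nu+\beta}$. The corresponding $2\times2$ matrix $m(z)$ is holomorphic for $0<\operatorname{Re}z<\beta$.

\step2 Let $a_0:=\phi'(\pm1)=p(p-1)$. We claim that, uniformly on closed substrips,
\begin{equation}\label{symbol}
 m(z)=c_0a_0(1-k(z)),\qquad|k(z)|\le C(1+|\operatorname{Im}z|)^{-1/2}.
\end{equation}
Let $g=x_\pm^{-z}$ and $G:=(\phi'(K_0)-a_0)K^g$, so that $\T G=Lg-c_0a_0g$. Take $\vp=\vp_0((\cdot-x_0)/h)$, where $|x_0|=1$, $h=1/|\operatorname{Im}z|\le1/2$, and $\vp_0\ge0$ is a fixed non-zero even bump at $(0,1)$. Where $\Pi\ne0$ we have $|\phi'(K_0)-a_0|\le C\min\{1,h+d\}$. We use \eqref{Kg2} for $K_0$, but only \eqref{Kg} for $K^g$, so that the constants do not depend on $\operatorname{Im}z$:
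\[
 |DG|\le C(1+\mn^{-\beta})(d^{-1/2}+h/d).
\]
Lemma \ref{Piint} now gives $\langle Lg-c_0a_0g,\vp'\rangle=O(h^{1/2})$. The integrals $\int|x|^{-z}\vp'$ and $\int|x|^{-z-\nu+\beta}\vp'$ differ by $O(h)$, and their modulus tends to $\int\vp_0(y)\cos y\dd y>0$. This proves \eqref{symbol}.

\step3 By \eqref{symbol}, $\det m$ has only finitely many zeros in each closed substrip. Choose $\mu=\beta-\delta$ such that none has real part $\mu$. Via \eqref{logcoord} we identify both spaces with $C^{1/2}(\R,\mathbb C^2)$ and write $L=c_0a_0(1-\mathcal K)$. On $e^{-iyt}\xi$, $\xi\in\mathbb C^2$, the operator $\mathcal K$ acts by $k(\mu+iy)$.

In a strip around the line $\operatorname{Re}z=\mu$ the function $k^3(1-k)^{-1}$ is holomorphic and $O((1+|\operatorname{Im}z|)^{-3/2})$. It is therefore the multiplier of an exponentially decaying convolution kernel $\Omega$. Set
\[
 S:=(c_0a_0)^{-1}(1+\mathcal K+\mathcal K^2+\Omega*{}).
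\]
This operator is bounded and preserves bounded convergence, and $LS=1$ on trigonometric polynomials. Every element of $C^{1/2}$ is a bounded limit of these, as one sees by cutting off, periodising and taking Fej\'er means. Hence $LS=1$. Since $L$ is real, we may take real parts.
\end{proof}

\begin{proof}[Proof of Theorem \ref{example}]
\step1 Fix a smooth closed embedded curve that meets $[-3,3]^2$ exactly in $[-3,3]\times\{0\}$. Let $\chi\in C_c^\infty(I_{2r_0})$ be a cutoff that equals $1$ on $I_{r_0}$. For $g$ in the closed unit ball $\mathcal B$ of $\X_{\beta-\delta}$ set
\[
 u(x):=\chi(x)\int_0^x\!\int_0^y(f_\beta+g),
\]
and replace the segment by the graph of $u$. If $r_0$ is small, this is a chart of an embedded $W^{2,p}$ curve, which has finite energy. The functions $A,B,b$ of $(Z,K)$ from Lemma \ref{EL} do not depend on $g$. By Proposition \ref{cone} the first variation \eqref{firstvar} equals $-\langle Lg+\mathcal R(g),\vp\rangle$, where
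\[
 \mathcal R(g):=\T G-\mathcal R_B+(\tau\omega'(u'))',\qquad G:=A-\phi(K_0)-\phi'(K_0)K^g,
\]
and $\langle\mathcal R_B,\vp\rangle:=\int B\cdot\jj\vp\dd X$. In the next two steps we show that
\begin{equation}\label{remainder}
 \|\chi\mathcal R(g)\|_{\X_{\nu-2\delta}}\le C\quad\text{for all }g\in\mathcal B.
\end{equation}
As $\nu-2\delta\ge\beta$, a bound in $\X_\beta$ is sufficient for any of the terms. We have $\|u''\|_{\X_\beta}\le C$, and on $I_1^3$ also $|Z|\le C|X|^{1-\beta}$ and $|DZ|\le C\mn^{-\beta}$.

\step2 For $|X|<r_0$ we have $K=K_0+K^g$ and
\[
 G=\big[A(Z,K)-A(0,K)\big]+\big[\phi(K_0+K^g)-\phi(K_0)-\phi'(K_0)K^g\big].
\]
By \eqref{Kg} and \eqref{Kg2}, the first bracket obeys the bounds of order $\nu$ with an additional factor $|X|^{1-\beta}$. By Taylor's Theorem the second one obeys them with an additional factor $|X|^{2\delta}$. For $|X|\ge r_0$ each of the three summands of $G$ obeys the bounds of order $\nu-2\delta$ separately. So $G$ has order $\nu-2\delta$, and Lemma \ref{order} bounds $\T G$.

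For $\mathcal R_B$ we use $|\jj\vp|\le C(h+|X|)\Pi$ together with
\[
 |B|\le C|X|^{-\beta p},\qquad|X||DB|\le C\mn^{-\beta}(d|X|)^{-1/2}.
\]
Since $\beta p<1$, the two estimates in the proof of Lemma \ref{order} hold for $\mathcal R_B$ with $\mu=\beta$ and $h\le1$. Hence $\|\chi\mathcal R_B\|_{\X_\beta}\le C$.

\step3 Since $\nu<1$, we have for $0<\mu<1$ and each $i$
\begin{equation}\label{A1}
 \iint_{I_3^2}d^{-1-\nu}|x_i|^{-\mu}\dd x_2\dd x_3\le C|x_1|^{-\mu}.
\end{equation}
From $|Db|\le Cd^{-1-\nu}\sum_i|x_i|^{-\beta}$ we get $|\tau'(x)|\le C|x|^{-\beta}$. Now let $|t|\le|x_1|/2$ and $N(y):=|y|^{-\beta-1/2}+|y+t|^{-\beta-1/2}$. Then $|\Delta_tu''|\le C|t|^{1/2}N$, and \eqref{Kbounds} gives
\begin{gather*}
 |\Delta_tZ|\le C|t|^{1/2},\qquad|\Delta_tK|\le C|t|^{1/2}|X|^{-\beta-1/2},\\
 |\Delta_tDZ|+d|\Delta_tDK|\le C|t|^{1/2}\textstyle\sum_iN(x_i).
\end{gather*}
Applied to $Db=\partial_Zb\,DZ+\partial_Kb\,DK$, these bounds yield $|\Delta_tDb|\le C|t|^{1/2}d^{-1-\nu}\sum_iN(x_i)$. By \eqref{A1}, $|\Delta_t\tau'(x_1)|\le C|t|^{1/2}|x_1|^{-\beta-1/2}$. So $\chi\tau'$, and with it $\chi(\tau\omega'(u'))'$, is bounded in $\X_\beta$. This proves \eqref{remainder}.

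\step4 By \eqref{remainder}, $\|\chi(\cdot/\rho)\mathcal R(g)\|_{\X_{\nu-\delta}}\le C\rho^\delta$. For small $\rho$ the map
\[
 g\mapsto-S\big(\chi(\cdot/\rho)\mathcal R(g)\big)
\]
therefore sends $\mathcal B$ to itself. With locally uniform convergence $\mathcal B$ is compact and convex. If $g_i\to g$ in $\mathcal B$, then $\mathcal R(g_i)\to\mathcal R(g)$ as distributions, by dominated convergence. So the map is continuous by \eqref{remainder} and Lemma \ref{inverse}. The Schauder--Tychonoff Theorem provides a fixed point. For it, \eqref{firstvar} vanishes for all $\vp$ supported near $0$, and $u''=f_\beta+O(|x|^{\delta-\beta})$.

\step5 It remains to prove minimality. Let $v\in C_c^1(I_\eps)$ with $|v'|\le\eps$. We may assume $K_v\in L^p(I_3^3)$, as otherwise the energy is infinite. Let $j(t)$ be the energy of $u+tv$, so that $j'(0)=0$. Put $K_t:=K+tK_v$ and $\zeta:=\sum_i|v(x_i)|+\sum_{i<l}|v[x_i,x_l]|$, and differentiate \eqref{Lagr} twice.

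The terms containing $\omega''$ add up to at least $\frac\lambda2\int v'^2$. Every other occurrence of $v'(x_i)$ comes with the factor $\omega'((u+tv)'(x_i))$, which is $O(\eps^{1/2})$ on $I_\eps$. By Young's inequality we find, for every $\eta>0$,
\begin{align*}
 j''(t)\ge{}&c\int\theta|K_t|^{p-2}K_v^2+\frac\lambda2\int v'^2\\
 &-\int_{I_1^3}(1+\theta|K_t|^p)\Big(C_\eta\zeta^2+(\eta+C\eps)\sum_iv'(x_i)^2\Big).
\end{align*}
We split $|K_t|^p\le C|K|^p+C|K_v|^p$. For the first part we use $\int_{I_1}|K|^p\dd x_i\le C$ and $\int_{I_1^3}\zeta^2\le C\|v\|_{L^2}\|v'\|_{L^2}\le C\eps\int v'^2$. For the second part we use $\zeta+|v'|\le C\eps$. Thus the last integral is at most
\[
 (C\eta+C_\eta\eps)\int v'^2+C_\eta\eps^2\int\theta|K_v|^p.
\]
Finally $\int_0^1(1-t)|K_t|^{p-2}\dd t\ge c|K_v|^{p-2}$. Choosing first $\eta$ and then $\eps$ small, we obtain
\[
 j(1)-j(0)=\int_0^1(1-t)j''(t)\dd t\ge\frac\lambda8\int v'^2.
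\]
If $Y$ is supported near the origin and $t$ is small, then $(\mathrm{id}+tY)(\Gamma)$ is a competitor of this kind. As the energy is differentiable, $\Gamma$ is stationary near the origin.
\end{proof}

\appendix
\section{Divided differences and bumps}

\begin{proof}[Proof of Lemma \ref{divided}]
\step1 For fixed $y,z$ the function $x\mapsto K_v(x,x+y,x+z)$ arises from $v'$ by the Fourier multiplier $2(q(\xi y)-q(\xi z))/(y-z)$, where $q(y):=\int_0^1e^{ity}\dd t$. By scaling, the integral of its squared modulus over $(y,z)\in\R^2$ does not depend on $\xi\ne0$. It is finite and positive, because $q\in H^{1/2}(\R)$ is not constant. Plancherel's Theorem gives \eqref{MV}.

\step2 Order the points such that $\eta(x_1)=\bar\eta$. The Leibniz rule reads
\[
 K_{\eta^4v}=\eta^4(x_1)K_v+2\,\eta^4[x_1,x_2]\,v[x_2,x_3]+K_{\eta^4}\,v(x_3).
\]
The same rule gives $|\eta^4[x_1,x_2]|\le C\bar\eta^3/\eps$ and $|K_{\eta^4}|\le C\bar\eta^2/\eps^2$. This proves \eqref{Leibniz}.

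\step3 By reflection we may assume $t>0$. Let $q_r(x):=\fint_r^{2r}v[x,x+y]\dd y$, which tends to $v'(x)$ as $r\to0$. We have $|v[x,x+y]-v[x,x+z]|\le|y-z||K_v(x,x+y,x+z)|$. So H\"older's inequality gives $\|q_r-q_{r/2}\|_{L^p(J)}\le Cr^{1-2/p}\|K_v\|_{L^p}$, and we can sum over $r=2^{-j}t$. The same bound holds on $J+t$. It also holds for $\Delta_tq_t$, as one sees by comparing both $v[x,x+y]$ and $v[x+t,x+t+z]$ with $v[x+y,x+t+z]$. Together these estimates give \eqref{Besov}.
\end{proof}

\begin{lemma}[Integrals of $\Pi$]\label{Piint}
Let $0\le\alpha<1$ and $0\le\beta<1$. Then $\int d^{\alpha-1}\Pi\dd X\le Ch^\alpha$. If $h\le|x_0|/2$, then
\[
 \int\mn^{-\beta}d^{\alpha-1}\Pi\dd X\le C|x_0|^{-\beta}h^\alpha.
\]
\end{lemma}
\begin{proof}
By symmetry it suffices to treat the summand with $|x_1-x_0|<h$. Since $d^2\ge|x_1-x_2||x_1-x_3|$ and $\mn^{-\beta}\le\sum_i|x_i|^{-\beta}$, the integrals over $x_2$ and $x_3$ separate. We have
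\[
 \int_\R\frac{|y|^{(\alpha-1)/2}}{h+|y|}\dd y=Ch^{(\alpha-1)/2}.
\]
For $h\le|x_0|/2$ an additional weight $|x_1+y|^{-\beta}$ costs at most a factor $C|x_0|^{-\beta}$. To see this, treat the set $|x_1+y|<|x_1|/2$ separately.
\end{proof}

\begin{lemma}[H\"older continuity in terms of bumps]\label{Holder}
Let $\alpha\in(0,2)\setminus\{1\}$ and let $g$ be a distribution on an open interval $J$. Assume that $|\langle g,\Delta_t\vp'\rangle|\le h^\alpha$ whenever $\vp$ is a bump at $(x_0,h)$, $|t|\le h$ and $[x_0-2h,x_0+2h]\subset J$. Then $g\in C^\alpha(J')$ for every compact interval $J'\subset J$. Its norm is bounded in terms of $\sup|\langle g,\vp\rangle|$, taken over the bumps of one sufficiently small size centred in $J'$.
\end{lemma}
\begin{proof}
Let $\varrho$ be an even mollifier supported in $I_1$, let $\tilde\varrho(x):=-\int_{-\infty}^xy\varrho(y)\dd y$, and write $\varrho_h:=\varrho(\cdot/h)/h$, likewise for $\tilde\varrho$. Then $\partial_h\varrho_h=h(\tilde\varrho_h)''$, and hence
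\[
 g=\varrho_{h_0}*\varrho_{h_0}*g-\int_0^{h_0}g_h\frac{\mathrm dh}h,\qquad g_h:=2h^2(\tilde\varrho_h)'*(\varrho_h)'*g.
\]
The function $(\tilde\varrho_h)'$ is supported in $I_h$, has integral zero and has $L^1$ norm $C/h$. So the hypothesis gives $|g_h^{(i)}|\le Ch^{\alpha-i}$ on $J'$ for $i=0,1,2$. To estimate the difference of $g$ (if $\alpha<1$) or of $g'$ (if $\alpha>1$) at two points $x$ and $y$, split the integral at $h=|x-y|$.
\end{proof}

\begin{thebibliography}{BDLMS}
\small
\bibitem[BBL]{BBL} R. Ba\~nuelos, K. Bogdan and T. Luks, \emph{Hardy--Stein identities and square functions for semigroups}, J. Lond. Math. Soc. 94 (2016), 462--478.
\bibitem[Bla]{Bla} S. Blatt, \emph{A note on integral Menger curvature for curves}, Math. Nachr. 286 (2013), 149--159.
\bibitem[BR]{BR} S. Blatt and P. Reiter, \emph{Towards a regularity theory for integral Menger curvature}, Ann. Acad. Sci. Fenn. Math. 40 (2015), 149--181.
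\bibitem[BRS]{BRS} S. Blatt, P. Reiter and A. Schikorra, \emph{Harmonic analysis meets critical knots. Critical points of the M\"obius energy are smooth}, Trans. Amer. Math. Soc. 368 (2016), 6391--6438.
\bibitem[BDLMS]{BDLMS} V. B\"ogelein, F. Duzaar, N. Liao, G. Molica Bisci and R. Servadei, \emph{Regularity for the fractional $p$-Laplace equation}, arXiv:2406.01568.
\bibitem[CHS]{CHS} L. Caffarelli, R. Hardt and L. Simon, \emph{Minimal surfaces with isolated singularities}, Manuscripta Math. 48 (1984), 1--18.
\bibitem[CKS]{CKS} J. Cantarella, R. Kusner and J. Sullivan, \emph{On the minimum ropelength of knots and links}, Invent. Math. 150 (2002), 257--286.
\bibitem[DKLN]{DKLN} L. Diening, K. Kim, H.-S. Lee and S. Nowak, \emph{Higher differentiability for the fractional $p$-Laplacian}, arXiv:2406.16727.
\bibitem[DS]{DS} A. Dohmen and S. Scholtes, \emph{A sharp lower bound for integral Menger curvature}, arXiv:2610.15981.
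\bibitem[Eva]{Eva} L. C. Evans, \emph{Quasiconvexity and partial regularity in the calculus of variations}, Arch. Rational Mech. Anal. 95 (1986), 227--252.
\bibitem[GM]{GM} O. Gonzalez and J. H. Maddocks, \emph{Global curvature, thickness, and the ideal shapes of knots}, Proc. Natl. Acad. Sci. USA 96 (1999), 4769--4773.
\bibitem[GMSM]{GMSM} O. Gonzalez, J. H. Maddocks, F. Schuricht and H. von der Mosel, \emph{Global curvature and self-contact of nonlinearly elastic curves and rods}, Calc. Var. Partial Differential Equations 14 (2002), 29--68.
\bibitem[Her]{Her} T. Hermes, \emph{Analysis of the first variation and a numerical gradient flow for integral Menger curvature}, arXiv:1408.6517.
\bibitem[L\'eg]{Leg} J. C. L\'eger, \emph{Menger curvature and rectifiability}, Ann. of Math. 149 (1999), 831--869.
\bibitem[MV]{MV} M. S. Melnikov and J. Verdera, \emph{A geometric proof of the $L^2$ boundedness of the Cauchy integral on Lipschitz graphs}, Internat. Math. Res. Notices (1995), 325--331.
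\bibitem[Min]{Min} G. Mingione, \emph{The singular set of solutions to non-differentiable elliptic systems}, Arch. Ration. Mech. Anal. 166 (2003), 287--301.
\bibitem[Sch]{Sch} S. Scholtes, \emph{Tangency properties of sets with finite geometric curvature energies}, arXiv:1202.0472.
\bibitem[SV]{SV} D. Steenebr\"ugge and N. Vorderobermeier, \emph{On the analyticity of critical points of the generalized integral Menger curvature in the Hilbert case}, arXiv:2103.07383.
\bibitem[SSM10]{SSM10} P. Strzelecki, M. Szuma\'nska and H. von der Mosel, \emph{Regularizing and self-avoidance effects of integral Menger curvature}, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) 9 (2010), 145--187.
\bibitem[SSM13]{SSM13} P. Strzelecki, M. Szuma\'nska and H. von der Mosel, \emph{On some knot energies involving Menger curvature}, Topology Appl. 160 (2013), 1507--1529.
\end{thebibliography}
\end{document}
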